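\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{enumitem}
\usepackage[noadjust]{cite}
\setlist[enumerate,1]{label=\textup{(\roman*)},noitemsep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\As}{\mathcal A}
\newcommand{\Bs}{\mathcal B}
\newcommand{\Fr}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ad}{\mathfrak A}
\newcommand{\den}[2]{#1\llbracket#2\rrbracket}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\s}[1]{\mathrm{#1}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Beyond HoCHC: Refutational Completeness for Higher-order Clauses with Disjunctive Heads, and a Dichotomy}
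\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ong and Wagner proved that resolution is refutationally complete for \emph{higher-order constrained Horn clauses} (HoCHC) even in standard semantics, and asked for extensions that behave equally well. We remove the Horn restriction. A hyperresolution system without unification or factoring is sound and complete, in standard semantics and in every other complete frame, for clauses whose head is any disjunction of predicate symbols applied to pairwise distinct variables. Semantic invariance, compactness and semi-decidability follow. We then prove a matching dichotomy. Consider heads that abstract only over individuals and contain no background symbols. Every class of such heads that is closed under deleting atoms and renaming symbols either reduces to our fragment or encodes all of relational higher-order logic, and a syntactic criterion tells which. Finally, over theories axiomatised in 1st-order logic, completeness extends to bodies with universal quantifiers of all types.
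\end{abstract}

\section{Introduction}

Cathcart Burn et al.~\cite{BOR18} introduced higher-order constrained Horn clauses (HoCHC) as a language for the verification conditions of functional programs. Higher-order logic in standard semantics has no complete proof system. Nevertheless, Ong and Wagner~\cite{OW19} showed that three simple rules refute every unsatisfiable set of HoCHCs, and that satisfiability is the same in standard, Henkin, monotone and continuous semantics. They left open which extensions of HoCHC retain these properties.

One natural extension is to allow several positive literals. Suppose that a client applies a library function $f$ to a non-negative number, passes the result to another function $g$, and asserts that the outcome is non-negative. We would like \emph{separate} specifications of $f$ and $g$ that together guarantee safety (cf.~\cite{ADG16} for the 1st-order problem).

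\begin{example}[Separate specifications]\label{ex:intro}
Represent functions by their graphs, and let $\s{Rej}_1,\s{Rej}_2:(\iota\to\iota\to o)\to o$ collect the implementations that the two specifications reject. Over Linear Integer Arithmetic (LIA) consider
\[
\begin{array}{l}
x\geq 0\land f\,x\,y\land g\,y\,z\land z<0\;\to\;\s{Rej}_1\,f\lor\s{Rej}_2\,g\\
\neg\s{Rej}_1(\lambda u\,v.\,v=u-1)\lor\neg\s{Rej}_1(\lambda u\,v.\,v=u-2)\\
\neg\s{Rej}_2(\lambda u\,v.\,v=u)
\end{array}
\]
with all free variables universally quantified. The first clause says that an unsafe pair is rejected on at least one side. The other two require certain implementations to be accepted. The system is unsatisfiable, but it is not Horn.
\end{example}

\emph{Which heads can a higher-order clause have before completeness for standard semantics is lost?}

In 1st-order logic, disjunctive heads are no obstacle to completeness. At higher types they can be. If $b$ ranges over the truth values, the clauses
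\[
R\,b\lor S\,b\qquad\neg S\,\bot\qquad\neg R\,\top
\]
force $R$ to denote negation. HoCHC already defines conjunction, disjunction and existential quantification, so these clauses give us full higher-order logic. They differ from Example~\ref{ex:intro} in that a variable is \emph{repeated} in the head. We show that this is the essential difference.

\paragraph{A Complete Proof System for Head-linear Clauses}
Call a clause \emph{head-linear} if its head is $R_1\,\ov x_1\lor\dots\lor R_m\,\ov x_m$ and no variable occurs twice in it. HoCHC is the case $m\leq1$. Our main result (Thm.~\ref{thm:complete}) is that a three-rule proof system is refutationally complete for arbitrary sets of head-linear clauses, in every complete frame and in particular in standard semantics. On HoCHCs it amounts to the system of \cite{OW19}, so the completeness theorem of that paper is a special case.

The proof in \cite{OW19} iterates an immediate consequence operator, which disjunctive clauses lack. We instead take a maximal consistent set of ground atoms and transport it into the frame by a logical relation. Linearity allows us to approximate the arguments of the head atoms by terms, one atom at a time.

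\paragraph{Semantic Invariance and Compactness}
Satisfiability of head-linear clauses is the same in standard, Henkin, monotone and continuous semantics. The fragment is compact, and unsatisfiability is semi-decidable whenever satisfiability of background constraints is (Sec.~\ref{sec:inv}). For background theories with many models, the proof system is complete exactly if the theory is compact (Sec.~\ref{sec:theories}).

\paragraph{A Dichotomy for Heads}
We next allow repeated variables, variables as predicates, nested applications and abstractions over individuals in heads. We identify the \emph{quasi-linear} heads among them and show that these reduce to linear ones. Admitting any other head, together with the heads obtained from it by deleting atoms and renaming symbols, makes satisfiability as hard as for full relational higher-order logic (Thm.~\ref{thm:dichotomy}). Compactness, semi-decidability and semantic invariance then all fail.

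\paragraph{Universal Quantification in Bodies}
If the background theory is given by 1st-order axioms, one further rule makes the system complete for head-linear clauses with \emph{arbitrary negation-free} bodies (Thm.~\ref{thm:forall} and Cor.~\ref{cor:forall}).

\paragraph*{Outline}
Sec.~\ref{sec:prelims} fixes the definitions. Sec.~\ref{sec:resolution} presents the proof system and its completeness proof, and Secs.~\ref{sec:inv} and~\ref{sec:theories} draw the consequences. The dichotomy is proved in Sec.~\ref{sec:dichotomy}, and universal quantifiers are treated in Sec.~\ref{sec:forall}. We review related work in Sec.~\ref{sec:related} and list open problems in Sec.~\ref{sec:conclusion}.

\section{Technical Preliminaries}\label{sec:prelims}

We work in the logic of \cite{OW19}, which we recall briefly.

\subsection{Relational Higher-order Logic}

\subsubsection{Syntax}
Let $\iota$ be the type of individuals and $o$ that of truth values. \emph{Argument types} $\tau$ and \emph{relational types} $\rho$ are given by
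\[
\tau::=\iota\mid\rho\qquad\qquad\rho::=o\mid\tau\to\rho .
\]
The \emph{background signature} $\Sigma$ consists of symbols of types $\iota^n\to\iota$ and $\iota^n\to o$. The signature $\Sigma'\supseteq\Sigma$ adds \emph{foreground symbols} $R,S,\dots$ of relational types, of which fresh ones are always available.

Variables have argument types, and are called \emph{individual} or \emph{relational} accordingly. \emph{Terms} are built from variables, symbols and the logical constants $\land,\lor:o\to o\to o$ and $\exists_\tau:(\tau\to o)\to o$ by well-typed application, by abstraction $\lambda x.M$ for $M$ of relational type, and by negation $\neg M$ for $M:o$. Hence terms of type $\iota$ are ordinary 1st-order $\Sigma$-terms. A \emph{formula} is a term of type $o$, and a \emph{sentence} is a closed formula. A term is \emph{positive existential} if it does not contain $\neg$. We identify $\alpha$-equivalent terms and keep bound variables distinct from free ones.

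\subsubsection{Semantics}
A \emph{frame} $\Fr$ assigns a non-empty set $\den\Fr\sigma$ to each type $\sigma$ such that
\begin{enumerate}
\item $\den\Fr o=\{0,1\}$, and $\den\Fr{\sigma_1\to\sigma_2}$ is a set of functions from $\den\Fr{\sigma_1}$ to $\den\Fr{\sigma_2}$;
\item $\Fr$ contains the usual interpretations of $\land$, $\lor$ and $\exists_\tau$, the last ranging over $\den\Fr\tau$;
\item (\emph{comprehension}) for every positive existential $\lambda x.M$, every interpretation $\Bs$ of the symbols in $\Fr$ and every valuation $\alpha$ in $\Fr$, the function $s\mapsto\den\Bs M(\alpha[x\mapsto s])$ belongs to $\Fr$.
\end{enumerate}
Here $\den\Bs M(\alpha)$ is the usual denotation, and the function in (iii) is the denotation of $\lambda x.M$. The substitution lemma holds, and $\beta$-reduction preserves the denotation of positive existential terms. By comprehension, each $\den\Fr\rho$ contains the constantly false and constantly true relations $\bot$ and $\top$.

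A frame is \emph{complete} if each $\den\Fr\rho$ is closed under arbitrary pointwise suprema. The \emph{standard}, \emph{monotone} and \emph{continuous} frames consist of all functions, all monotone functions and all Scott-continuous functions, respectively, where $\iota$ is ordered discretely. All three are complete frames \cite[Sec.~II-A]{OW19}.

Let $\As$ be a 1st-order $\Sigma$-structure. A frame $\Fr$ \emph{expands} $\As$ if $\den\Fr\iota$ is the domain of $\As$ and $\Fr$ contains $c^\As$ for all $c\in\Sigma$. An \emph{expansion} $\Bs$ of $\As$ in $\Fr$ additionally assigns some $R^\Bs\in\den\Fr\rho$ to each foreground symbol $R:\rho$.

\subsection{Head-linear Clauses}

An \emph{atom} is a formula without logical symbols. It is of one of four kinds: a \emph{background atom} $c\,\ov M$ with $c\in\Sigma$; a \emph{rigid atom} $R\,\ov M$ with $R$ a foreground symbol; a \emph{flexible atom} $X\,\ov M$ with $X$ a variable; or a \emph{redex} $(\lambda x.L)\,M\,\ov N$.

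\begin{definition}
\begin{enumerate}
\item A \emph{goal clause} is a finite disjunction of negated atoms, taken in any order. The empty one is written $\Box$.
\item A \emph{clause} is a disjunction $G\lor H$ of a goal clause $G$, its \emph{body}, and a finite disjunction of atoms $H$, its \emph{head}.
\item A head is \emph{linear} if it is $R_1\,\ov x_1\lor\dots\lor R_m\,\ov x_m$, where $m\geq0$, the $R_i$ are (not necessarily distinct) foreground symbols, and $\ov x_1,\dots,\ov x_m$ is a list of pairwise distinct variables. A clause with a linear head is \emph{head-linear}. It is a \emph{HoCHC} if $m\leq1$.
\end{enumerate}
\end{definition}

An expansion is a \emph{model} of a set $\Gamma$ of clauses if it satisfies each clause under all valuations. We call $\Gamma$ \emph{$(\As,\Fr)$-satisfiable} if some expansion of $\As$ in $\Fr$ is a model. We call it \emph{$\As$-standard-}, \emph{$\As$-monotone-} or \emph{$\As$-continuous-satisfiable} if this holds for the respective frame, and \emph{$\As$-Henkin-satisfiable} if it holds for some frame expanding $\As$.

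\begin{remark}\label{rem:logical}
Consider the HoCHCs
\[
\begin{array}{l}
\s{Top}\qquad\neg\s{Bot}\\
\neg x\lor\neg y\lor\s{And}\,x\,y\qquad\neg\s{And}\,\s{Bot}\,y\qquad\neg\s{And}\,x\,\s{Bot}\\
\neg x\lor\s{Or}\,x\,y\qquad\neg y\lor\s{Or}\,x\,y\qquad\neg\s{Or}\,\s{Bot}\,\s{Bot}\\
\neg X\,z\lor\s{Ex}_\tau\,X\qquad\neg\s{Ex}_\tau(\lambda z.\,\s{Bot}).
\end{array}
\]
In every frame they are satisfied by exactly one interpretation, namely truth, falsity, $\land$, $\lor$ and $\exists_\tau$. Indeed, the clauses with a head force the value $1$ wherever it is intended, and the goal clauses force $0$ everywhere else. We may therefore write $\top$, $\bot$, $\land$, $\lor$ and $\exists_\tau$ inside bodies. They stand for these foreground symbols, whose defining clauses are added tacitly. At higher types, $\bot$ abbreviates $\lambda\ov w.\,\bot$.
\end{remark}

\section{Resolution Proof System}\label{sec:resolution}

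The proof system has three rules, and each of them yields a goal clause. The last two are those of \cite{OW19}. The first is a form of negative hyperresolution \cite{R65} in which each head atom is resolved against a whole block of literals.

\medskip\noindent\textbf{Hyperresolution}
\[
\frac{G\lor\bigvee_{i=1}^m R_i\,\ov x_i\qquad
\Big(G_i\lor\bigvee_{j=1}^{k_i}\neg R_i\,\ov M_{i,j}\Big)_{1\leq i\leq m}}
{G_1\lor\dots\lor G_m\lor\bigvee_{\ov\jmath}\,G\sigma_{\ov\jmath}}
\]
Here the first premise is head-linear, the others are goal clauses, and $m,k_1,\dots,k_m\geq1$. The index $\ov\jmath=(j_1,\dots,j_m)$ ranges over all tuples with $1\leq j_i\leq k_i$. The substitution $\sigma_{\ov\jmath}$ maps $\ov x_i$ to $\ov M_{i,j_i}$ for each $i$, and maps the other free variables of $G$ to fresh variables, different ones for each $\ov\jmath$.

\medskip\noindent\textbf{$\beta$-Reduction}
\[
\frac{\neg(\lambda x.L)\,M\,\ov N\lor G}{\neg L[M/x]\,\ov N\lor G}
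\]

\noindent\textbf{Constraint refutation}
\[
\frac{G\lor\neg\varphi_1\lor\dots\lor\neg\varphi_n}{\Box}
\]
Here all atoms of $G$ are flexible, and the $\varphi_i$ are background atoms whose conjunction is satisfiable in $\As$.

\medskip
Let $\Gamma$ be a set of head-linear clauses. A goal clause is \emph{derivable} from $\Gamma$ if it can be obtained from $\Gamma$ by the first two rules and renaming of variables. It is \emph{terminal} if it contains only flexible and background atoms. Deleting the flexible atoms then gives its \emph{residue}. We write $\Res(\Gamma)$ for the set of residues of derivable terminal clauses. This set does not depend on $\As$.

We write $\Gamma\vdash_\As\Box$ if constraint refutation applies to some derivable clause. Thus
\begin{equation}\label{eq:res}
\Gamma\vdash_\As\Box\quad\text{iff}\quad\As\not\models\Res(\Gamma).
\end{equation}

If $m=1$, a hyperresolution step is a sequence of $k_1$ applications of the resolution rule of \cite{OW19}. Hence on HoCHCs the two systems derive the same clauses.

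\begin{example}[Refutation]
Apply hyperresolution to the clauses of Example~\ref{ex:intro} with $k_1=2$ and $k_2=1$. This gives two copies of the body of the first clause. After $\beta$-reductions we obtain
\[
\begin{array}{l}
\neg(x\geq0)\lor\neg(y=x-1)\lor\neg(z=y)\lor\neg(z<0)\lor{}\\
\neg(x'\geq0)\lor\neg(y'=x'-2)\lor\neg(z'=y')\lor\neg(z'<0).
\end{array}
\]
Constraint refutation applies, with $x=x'=0$, $y=z=-1$ and $y'=z'=-2$.
\end{example}

\begin{proposition}[Soundness]\label{prop:sound}
Let $\Gamma$ be a set of head-linear clauses and $\Fr$ any frame expanding $\As$. If $\Gamma\vdash_\As\Box$ then $\Gamma$ is $(\As,\Fr)$-unsatisfiable.
\end{proposition}
\begin{proof}
Let $\Bs$ be a model of $\Gamma$ in $\Fr$. We first show that $\Bs$ satisfies every derivable clause. Renaming and $\beta$-reduction clearly preserve this. Suppose that $\Bs$ satisfies the premises of a hyperresolution step and that $\alpha$ falsifies its conclusion. Each $G_i$ is false under $\alpha$, so for each $i$ some $R_i\,\ov M_{i,j_i}$ is false under $\alpha$. Moreover $G\sigma_{\ov\jmath}$ is false for this tuple $\ov\jmath$. Hence $\alpha$ falsifies the instance of the first premise under $\sigma_{\ov\jmath}$, contradicting the substitution lemma.

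Now consider a derivable terminal clause. Its residue contains only individual variables. If a valuation falsified the residue, then resetting all relational variables to $\top$ would falsify the whole clause. So $\As\models\Res(\Gamma)$, and \eqref{eq:res} applies.
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
Let $\Gamma$ be a finite or infinite set of head-linear clauses, and let $\Fr$ be a complete frame expanding $\As$. If $\Gamma$ is $(\As,\Fr)$-unsatisfiable then $\Gamma\vdash_\As\Box$.
\end{theorem}

\paragraph*{Outline of the Completeness Proof}
We assume that there is no refutation and construct a model.
\begin{enumerate}[label=\textbf{(S\arabic*)},leftmargin=2.5em]
\item We choose a maximal set $T$ of ground atoms that violates no derivable goal clause. The proof rules give $T$ the closure properties we need (Sec.~\ref{sec:maximal}).
\item We relate elements of $\Fr$ to ground terms, and interpret each foreground symbol by the largest element related to it (Sec.~\ref{sec:relation}).
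\item We turn any valuation that falsifies a clause into a ground instance that $T$ violates (Sec.~\ref{sec:concluding}).
\end{enumerate}

\begin{assumption}
For the rest of this section, $\Gamma$ is a set of head-linear clauses, $\Fr$ is a complete frame expanding $\As$, and $\As\models\Res(\Gamma)$.
\end{assumption}

\subsection{Maximal Conflict-free Sets}\label{sec:maximal}

Add to the signature a \emph{name} $\underline a:\iota$ for each element $a$ of $\As$, and a new symbol $\star_\rho:\rho$ for each relational type $\rho$. A \emph{ground term} is a closed term over the enlarged signature without logical symbols. A ground term $t:\iota$ has a value $t^\As$, where $\underline a^\As=a$. A ground atom is \emph{trivial} if it is of the form $\star_\rho\,\ov N$ or is a background atom that is true in $\As$.

A substitution is \emph{basic} if it maps individual variables to names and each variable of relational type $\rho$ to $\star_\rho$. For a goal clause $G$, a substitution $\theta$ and a set $T$ of ground atoms, we write $G\theta\subseteq T$ if $A\theta\in T$ for every atom $A$ of $G$. We call $T$ \emph{conflict-free} if $G\theta\not\subseteq T$ for all derivable $G$ and all basic $\theta$.

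The set of trivial atoms is conflict-free. For if $\theta$ is basic and $A\theta$ is trivial, then $A$ is flexible or a background atom. So if this held for all atoms of a derivable $G$, then $G$ would be terminal and $\As$ would not satisfy its residue.

Since clauses are finite, the union of a chain of conflict-free sets is conflict-free. By Zorn's lemma we can fix a maximal conflict-free set $T$ containing the trivial atoms.

\begin{lemma}\label{lem:max}
Let $A$ be a ground atom with $A\notin T$. Then there are a derivable clause $G'\lor\neg A_1\lor\dots\lor\neg A_k$ with $k\geq1$ and a basic $\theta$ such that $G'\theta\subseteq T$ and $A_j\theta=A$ for all $j$. If $A$ is a redex then so is each $A_j$. If $A=R\,\ov N$ with $R\in\Sigma'\setminus\Sigma$, then each $A_j$ has the form $R\,\ov M_j$.
\end{lemma}
\begin{proof}
By maximality there are a derivable $G$ and a basic $\theta$ with $G\theta\subseteq T\cup\{A\}$. Let the $A_j$ be all atoms of $G$ that $\theta$ maps to $A$. There is at least one because $T$ is conflict-free. The last two claims hold because $\theta$ introduces only names and the symbols $\star_\rho$.
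\end{proof}

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item Let $(\lambda x.L)\,M\,\ov N$ be a ground atom. If $L[M/x]\,\ov N\in T$ then $(\lambda x.L)\,M\,\ov N\in T$.
\item Let $G\lor R_1\,\ov x_1\lor\dots\lor R_m\,\ov x_m$ belong to $\Gamma$. Let $\theta$ map each $\ov x_i$ to ground terms $\ov N_i$ and be basic on the other variables. If $G\theta\subseteq T$ then $R_i\,\ov N_i\in T$ for some $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $A=(\lambda x.L)\,M\,\ov N$ is not in $T$, and apply Lemma~\ref{lem:max}. Use the $\beta$-reduction rule once on each $A_j$. The substitution $\theta$ maps each reduct to $L[M/x]\,\ov N$. If this atom were in $T$, then $T$ would not be conflict-free.

(ii) If $m=0$ then $G\theta\subseteq T$ is impossible. Let $m\geq1$, and suppose that no $R_i\,\ov N_i$ is in $T$. For each $i$, Lemma~\ref{lem:max} gives a derivable clause $G_i\lor\bigvee_j\neg R_i\,\ov M_{i,j}$ and a basic $\theta_i$ with $G_i\theta_i\subseteq T$ and $\ov M_{i,j}\theta_i=\ov N_i$ for all $j$. Rename these clauses apart, and let $G^*$ be the conclusion of the hyperresolution step.

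Let $\theta^*$ agree with $\theta_i$ on the variables of the $i$th goal premise, and map each fresh variable $x\sigma_{\ov\jmath}$ to $x\theta$. Then $\theta^*$ is basic, and $G\sigma_{\ov\jmath}\,\theta^*=G\theta$ for every $\ov\jmath$. Hence $G^*\theta^*\subseteq T$, a contradiction.
\end{proof}

\subsection{From Ground Terms to the Frame}\label{sec:relation}

We use a logical relation between values and terms (cf.~\cite{S85,BS10}). Intuitively, $r\lhd M$ says that $T$ contains every fact about $M$ that $r$ asserts.

\begin{definition}
For $r\in\den\Fr\sigma$ and a ground term $M:\sigma$, we define $r\lhd M$ by recursion on $\sigma$:
\[
\begin{array}{lcl}
a\lhd_\iota t&\text{iff}&a=t^\As\\
b\lhd_o M&\text{iff}&b=0\text{ or }M\in T\\
r\lhd_{\tau\to\sigma}M&\text{iff}&r(s)\lhd_\sigma M\,N\text{ whenever }s\lhd_\tau N.
\end{array}
\]
\end{definition}

At a relational type this unfolds to
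\begin{equation}\label{eq:unfold}
r\lhd M\ \text{ iff }\ \big(\ov s\lhd\ov N\text{ and }r(\ov s)=1\text{ imply }M\,\ov N\in T\big),
\end{equation}
where $\ov s$ and $\ov N$ range over full argument lists. Since $T$ contains the trivial atoms, we have $r\lhd\star_\rho$ for \emph{every} $r\in\den\Fr\rho$, and $c^\As\lhd c$ for every $c\in\Sigma$. Also $a\lhd\underline a$ for every individual $a$.

Define an expansion $\Bs$ of $\As$ by
\[
R^\Bs:=\bigsqcup\{r\in\den\Fr\rho\mid r\lhd R\}
\]
for foreground symbols $R:\rho$. This supremum is in $\Fr$ because $\Fr$ is complete. It is pointwise, so $R^\Bs\lhd R$ by \eqref{eq:unfold}.

\begin{lemma}\label{lem:fundamental}
Let $M$ be a $\Sigma'$-term without logical symbols, and suppose that $\alpha(x)\lhd x\theta$ for all its free variables $x$. Then $\den\Bs M(\alpha)\lhd M\theta$.
\end{lemma}
\begin{proof}
We argue by induction on $M$. Variables are covered by the hypothesis, symbols by the observations above, and applications by the definition of $\lhd$.

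Let $M=\lambda x.L$, so that $M\theta=\lambda x.L'$ where $L'$ is $L$ with $\theta$ applied to the variables other than $x$. Suppose that $s\lhd N$, $\ov s\lhd\ov N$ and $\den\Bs M(\alpha)(s)(\ov s)=1$. The inductive hypothesis gives $\den\Bs L(\alpha[x\mapsto s])\lhd L'[N/x]$. Hence $L'[N/x]\,\ov N\in T$, and $(M\theta)\,N\,\ov N\in T$ by Lemma~\ref{lem:closure}(i).
\end{proof}

\subsection{Concluding Refutational Completeness}\label{sec:concluding}

In general, $R^\Bs(\ov s)=0$ does not provide terms $\ov N$ with $\ov s\lhd\ov N$ and $R\,\ov N\notin T$. The next lemma says that such terms exist after changing $\ov s$, and that the change can preserve any given positive existential property.

\begin{lemma}[Replacement]\label{lem:replace}
Let $F$ be a positive existential formula, and let $R\,\ov x$ be a rigid atom whose arguments are distinct variables. Suppose that $\Bs,\alpha\models F$ and $\Bs,\alpha\not\models R\,\ov x$. Then there are $\ov s\lhd\ov N$ such that $\Bs,\alpha[\ov x\mapsto\ov s]\models F$ and $R\,\ov N\notin T$.
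\end{lemma}
\begin{proof}
By comprehension, $r:=\den\Bs{\lambda\ov x.F}(\alpha)$ belongs to $\Fr$. At the tuple $\alpha(\ov x)$, $r$ is true and $R^\Bs$ is false. So $r\lhd R$ fails, by the definition of $R^\Bs$. Now \eqref{eq:unfold} gives $\ov s\lhd\ov N$ with $r(\ov s)=1$ and $R\,\ov N\notin T$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:complete}]
By \eqref{eq:res} it suffices to show, under the standing assumption, that $\Bs$ is a model of $\Gamma$. Suppose that $\alpha_0$ falsifies a clause $G\lor R_1\,\ov x_1\lor\dots\lor R_m\,\ov x_m$ of $\Gamma$. Let $F$ be the conjunction of the atoms of $G$, so that $\Bs,\alpha_0\models F$.

For $i=1,\dots,m$ we construct $\ov s_i\lhd\ov N_i$ with $R_i\,\ov N_i\notin T$ such that $\alpha_i:=\alpha_{i-1}[\ov x_i\mapsto\ov s_i]$ satisfies $F$. By linearity, $\alpha_{i-1}$ agrees with $\alpha_0$ on $\ov x_i$. So it still falsifies $R_i\,\ov x_i$, and Lemma~\ref{lem:replace} provides $\ov s_i$ and $\ov N_i$.

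By linearity again, $\alpha_m(\ov x_i)=\ov s_i$ for all $i$. Let $\theta$ map $\ov x_i$ to $\ov N_i$, every other individual variable $x$ to the name of $\alpha_m(x)$, and every other variable of relational type $\rho$ to $\star_\rho$. Then $\alpha_m(x)\lhd x\theta$ for all $x$. All atoms of $G$ are true under $\alpha_m$, so $G\theta\subseteq T$ by Lemma~\ref{lem:fundamental}. This contradicts Lemma~\ref{lem:closure}(ii).
\end{proof}

\section{Semantic Invariance}\label{sec:inv}

Soundness holds in every frame, completeness holds in every complete frame, and the proof system does not mention frames. We conclude:

\begin{theorem}[Semantic Invariance]\label{thm:inv}
For a set $\Gamma$ of head-linear clauses the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is $\As$-standard-satisfiable,
\item $\Gamma$ is $\As$-Henkin-satisfiable,
\item $\Gamma$ is $\As$-monotone-satisfiable,
\item $\Gamma$ is $\As$-continuous-satisfiable,
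\item $\Gamma$ is $(\As,\Fr)$-satisfiable for every complete frame $\Fr$ expanding $\As$,
\item $\As\models\Res(\Gamma)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each of (i)--(v) implies (ii). By \eqref{eq:res}, Prop.~\ref{prop:sound} shows that (ii) implies (vi), and Thm.~\ref{thm:complete} shows that (vi) implies (v). Finally, (v) implies (i), (iii) and (iv).
\end{proof}

If these conditions hold we say that $\Gamma$ is \emph{$\As$-satisfiable}. A refutation uses only finitely many clauses, and $\Res(\Gamma)$ is recursively enumerable for finite $\Gamma$. Hence:

\begin{corollary}\label{cor:compact}
\begin{enumerate}
\item A set of head-linear clauses is $\As$-satisfiable if all its finite subsets are.
\item If satisfiability in $\As$ of conjunctions of background atoms is semi-decidable, then so is $\As$-unsatisfiability of finite sets of head-linear clauses.
\end{enumerate}
\end{corollary}

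\section{Compact Theories}\label{sec:theories}

Let $\Ad$ be a class of $\Sigma$-structures. We call $\Gamma$ \emph{$\Ad$-satisfiable} if it is $\As$-satisfiable for some $\As\in\Ad$. Following \cite{OW19}, $\Ad$ is \emph{compact} if every $\Ad$-unsatisfiable set of goal clauses of background atoms has a finite $\Ad$-unsatisfiable subset.

We generalise constraint refutation as in \cite{OW19}: it now applies to finitely many terminal clauses whose residues have no common model in $\Ad$. Thus we write $\Gamma\vdash_\Ad\Box$ if some finite subset of $\Res(\Gamma)$ has no model in $\Ad$.

\begin{theorem}
For every $\Ad$, a set $\Gamma$ of head-linear clauses is $\Ad$-satisfiable iff $\Res(\Gamma)$ has a model in $\Ad$. In particular $\vdash_\Ad$ is sound. It is complete for all sets of head-linear clauses iff $\Ad$ is compact.
\end{theorem}
\begin{proof}
The first claim follows from Thm.~\ref{thm:inv}. It implies soundness, and also completeness if $\Ad$ is compact. Conversely, if $\Gamma$ consists of goal clauses of background atoms, then $\Res(\Gamma)$ is $\Gamma$ up to renaming. So completeness for such $\Gamma$ is compactness of $\Ad$.
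\end{proof}

\section{A Dichotomy for Heads}\label{sec:dichotomy}

We now ask which other heads could be admitted.

\begin{assumption}
In this section $\As$ is infinite, and $\Sigma$ contains $=$ and $\neq$ with their usual meaning in $\As$.
\end{assumption}

\begin{definition}
\begin{enumerate}
\item A head is \emph{plain} if its atoms are $\beta$-normal, contain no background symbols, and bind only individual variables.
\item A \emph{head class} is a set $\Hc$ of plain heads that is closed under deleting an atom, and under replacing one occurrence of a foreground symbol by another symbol of the same type.
\item An \emph{$\Hc$-clause} is a HoCHC or a clause whose head is in $\Hc$.
\end{enumerate}
\end{definition}

Plain heads may have any types, and they include all $\lambda$-free heads built from variables and foreground symbols. In a plain head every term of type $\iota$ is a variable. Every relational subterm has the form $\lambda\ov z.\,h\,\ov N$, where $\ov z$ is a possibly empty list of individual variables and the \emph{leading symbol} $h$ is a foreground symbol or a free relational variable.

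\begin{definition}
The \emph{components} of a plain head $H$ are its flexible atoms and the relational arguments of its rigid atoms. A \emph{slice} is a term $\lambda\ov z.\,X\,\ov y$, where $X$ is a relational variable and $\ov y$ is a list of individual variables in which every variable of $\ov z$ occurs. We call $H$ \emph{quasi-linear} if
\begin{enumerate}[label=(Q\arabic*),leftmargin=2.5em]
\item every component is a slice, and
\item every relational variable that occurs in a rigid atom occurs only once in $H$.
\end{enumerate}
\end{definition}

\begin{example}
Let lower-case letters be individual variables, and let $X,Y,Z$ be relational variables. Linear heads are quasi-linear, and so are
\[
R\,X\,y\lor S\,Z\,y\lor Y\,y\lor Y\,z\qquad R\,(X\,y)\lor S\,(\lambda u\,v.\,Z\,v\,u).
\]
The heads $R\,X\lor S\,X$, $R\,X\,X$ and $R\,X\lor X\,y$ violate (Q2). The heads $Z\,X$, $R\,(Z\,X)$, $R\,S$ and $R\,(\lambda z.\,X\,y)$ violate (Q1).
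\end{example}

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Let $\Hc$ be a head class.
\begin{enumerate}
\item If all heads in $\Hc$ are quasi-linear, then every set of $\Hc$-clauses can be translated effectively, clause by clause, into a set of head-linear clauses that is equi-satisfiable in every frame expanding $\As$. Hence semantic invariance and Cor.~\ref{cor:compact} hold for $\Hc$-clauses.
\item Otherwise, from every sentence $\psi$ of relational higher-order logic one can compute a finite set of $\Hc$-clauses that is $\As$-standard-satisfiable iff $\psi$ is. For $\Hc$-clauses, $\As$-standard-unsatisfiability is then not semi-decidable, compactness fails in standard semantics, and $\As$-standard- and $\As$-monotone-satisfiability differ.
\end{enumerate}
\end{theorem}

\subsection{Linearisation}

For lists of individual variables of equal length, $\ov u=\ov y$ abbreviates the conjunction of the equations $u_i=y_i$, and $\ov u\neq\ov y$ the disjunction of the disequations $u_i\neq y_i$. For empty lists these are $\top$ and $\bot$.

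\begin{proposition}\label{prop:linearise}
From a clause with a quasi-linear head one can compute a head-linear clause, with a positive existential body, that has the same models in every frame expanding $\As$.
\end{proposition}
\begin{proof}
We transform the clause $G\lor H$ in three steps, each of which preserves its models.

\emph{Flexible atoms.} Let $X\,\ov y_1,\dots,X\,\ov y_k$ be the flexible atoms of $H$ with leading symbol $X$. By (Q1) and (Q2), $X$ does not occur in the remainder $H'$ of $H$. Put
\[
U:=\lambda\ov u.\;X\,\ov u\land\ov u\neq\ov y_1\land\dots\land\ov u\neq\ov y_k
\]
and replace the clause by $G[U/X]\lor H'$. Each $U\,\ov y_i$ is always false, so the new clause is equivalent to an instance of the old one. Conversely, under a valuation that falsifies the old clause, $U$ and $X$ have the same denotation. Such a valuation therefore falsifies the new clause too. Do this for every such $X$.

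\emph{Relational arguments.} Let $P=\lambda\ov z.\,X\,\ov y$ be an argument of a rigid atom of the current head. Take fresh variables $\ov u$, one for each position of $\ov y$. For each variable of $\ov z$ choose a position at which it occurs in $\ov y$, and let $\ov u'$ list the corresponding variables of $\ov u$. Let $\ov y':=\ov y[\ov u'/\ov z]$. For a fresh variable $W$ of the type of $P$, put
\[
U:=\lambda\ov u\,\ov w.\;(\ov u=\ov y'\land W\,\ov u'\,\ov w)\lor(\ov u\neq\ov y'\land X\,\ov u\,\ov w),
\]
where $\ov w$ supplies the remaining arguments of $X$. We claim that, under every valuation:
\begin{enumerate}[label=(\alph*)]
\item $P[U/X]$ has the denotation of $W$;
\item $U[P/W]$ has the denotation of $X$.
\end{enumerate}
For (a), substituting $\ov y$ for $\ov u$ turns $\ov u'$ into $\ov z$ and $\ov y'$ into $\ov y$. Hence $U\,\ov y\,\ov w$ has the value of $W\,\ov z\,\ov w$. For (b), $P\,\ov u'\,\ov w$ reduces to $X\,\ov y'\,\ov w$, which has the value of $X\,\ov u\,\ov w$ when $\ov u=\ov y'$.

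Replace $P$ by $W$ in the head, and substitute $U$ for $X$ in the body. By (Q2), $X$ occurs nowhere else in the head. So by (a) and (b), each of the two clauses is equivalent to an instance of the other. Do this once for each original relational argument.

\emph{Individual arguments.} Replace each individual argument $y$ of a head atom by a fresh variable $u$, and add $\neg(u=y)$ to the body. The head is now linear.
\end{proof}

Together with Remark~\ref{rem:logical}, this proves Thm.~\ref{thm:dichotomy}(i).

\subsection{Defining Negation}

In the next lemma, all models are expansions of $\As$ in the standard frame.

\begin{lemma}\label{lem:negation}
Suppose that the head class $\Hc$ contains a head $H$ that is not quasi-linear. Then there are a finite set $\Theta$ of $\Hc$-clauses and a closed positive existential term $K:o\to o$ such that
\begin{enumerate}[label=\textup{(N\arabic*)},leftmargin=2.5em]
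\item $K\,\bot$ is true in every model of $\Theta$, and
\item $K\,\top$ is false in some model of $\Theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the closure properties of $\Hc$, we may assume that no symbol occurs twice in $H$, and we may use any one or two atoms of $H$ as a head. We begin with two pieces of notation.

Let $P$ be a component that belongs to the atom $B$ of $H$. If $B=P$ is flexible, put $\Theta_P:=\emptyset$. If $P$ is the $i$th argument of $B=R\,\ov M$, put $\Theta_P:=\{\neg R\,\ov x[\bot/x_i]\}$. In that case the \emph{intended} interpretation of $R$ holds of exactly the tuples whose $i$th entry is not $\bot$. In both cases:
\begin{itemize}
\item in every model of $\Theta_P$, if $P$ denotes $\bot$ then $B$ is false;
\item the intended interpretation satisfies $\Theta_P$, and makes $B$ true whenever $P$ does not denote $\bot$.
\end{itemize}
For a symbol $S$ whose $j$th argument is relational, put
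\[
K_{S,j}:=\lambda b.\,\exists\ov x.\;S\,\ov x[(\lambda\ov w.\,b)/x_j].
\]
Then $K_{S,j}\,\bot$ says that $S$ holds of some tuple with $j$th entry $\bot$, and likewise for $\top$.

If (Q1) fails, one of the first three cases below applies. Otherwise (Q2) fails and the fourth applies. Symbols of $H$ whose interpretation we do not specify are interpreted arbitrarily.

\smallskip\emph{Case 1: a component is $P=\lambda\ov z.\,S'\,\ov N$ with $S'$ a foreground symbol.}
Then $P$ is the $j$th argument of an atom $S\,\ov M$. Put $\Theta:=\{S\,\ov M,\ \neg S'\,\ov x\}$ and $K:=K_{S,j}$. In every model $P$ denotes $\bot$, which gives (N1). For (N2), interpret $S'$ as $\bot$ and let $S$ hold of the tuples whose $j$th entry is not $\top$.

\smallskip\emph{Case 2: a component is $P=\lambda\ov z.\,X\,\ov y$, where $\ov y$ are individual variables and some $z$ in $\ov z$ does not occur in $\ov y$.}
Again $P$ is the $j$th argument of an atom $S\,\ov M$. Put $\Theta:=\{S\,\ov M\}$ and
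\[
K:=\lambda b.\,\exists u.\,\exists\ov x.\;S\,\ov x[(\lambda\ov z\,\ov w.\;b\land z=u)/x_j].
\]
A valuation that maps $X$ to $\bot$ gives (N1). For (N2), let $S$ hold of the tuples whose $j$th entry does not depend on its argument $z$. This is a model of $\Theta$. It falsifies $K\,\top$ because $\As$ has at least two elements.

\smallskip\emph{Case 3: a component is $P=\lambda\ov z.\,X\,\ov N$, where $X$ is a variable and some $N_j$ is relational.}
Let $B$ be the atom to which $P$ belongs, and let $\tau$ be the type of $N_j$.

We first follow the nested occurrences of $X$ in $N_j$. If a subterm $L:\tau$ has leading symbol $X$, then $X$ has at least $j$ arguments in $L$. For otherwise $\tau$ would be a proper part of the type of $L$. So we can put $L_0:=N_j$ and, as long as $L_k$ has leading symbol $X$, let $L_{k+1}:\tau$ be the $j$th argument of that $X$. The sequence ends in some $L_n$ with leading symbol $h\neq X$. Let $e:=\top$ if $n$ is even, and $e:=\bot$ if $n$ is odd.

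Let $K:o\to o$ be a fresh symbol. Let $\ov N'$ be $\ov N$ with $N_j$ replaced by $N_j':=\lambda\ov v.\,N_j\,\ov v\land K\,\bot$. Consider the $\Hc$-clause
\[
C:=\neg X\,\ov N'\,\ov w\lor B,
\]
where the fresh variables $\ov w$ complete the application, and the variables $\ov z$ are now free in the body. Let $\Theta$ consist of $\Theta_P$ and $C$. If $h$ is a foreground symbol, also add the HoCHC $h\,\ov x$ or $\neg h\,\ov x$ that forces it to denote $e$.

For (N2), interpret $K$ as negation, give the leading symbol of $B$ its intended interpretation if $B$ is rigid, and interpret $h$ as $e$ if it is a foreground symbol. Then $N_j'$ and $N_j$ have the same denotation. If $X\,\ov N'\,\ov w$ is true, then $P$ does not denote $\bot$, and so $B$ is true. Thus $\Theta$ is satisfied.

For (N1), suppose that $K\,\bot$ is false in a model of $\Theta$. Then $N_j'$ denotes $\bot$. Choose a valuation under which $X$ holds of exactly the tuples whose $j$th entry is $\bot$, and which maps $h$ to $e$ if $h$ is a variable. This makes $X\,\ov N'\,\ov w$ true.

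Whatever the values of the individual variables, $L_n$ denotes $e$. Moreover $L_k$ denotes $\top$ if $L_{k+1}$ denotes $\bot$, and $\bot$ if $L_{k+1}$ denotes $\top$. By the choice of $e$, the term $L_0=N_j$ denotes $\top$. Hence $P$ denotes $\bot$, and $B$ is false. So $C$ is falsified, a contradiction.

\smallskip\emph{Case 4: (Q1) holds and (Q2) fails.}
Some variable $X$ is the leading symbol of two components $P$ and $P'$, where $P$ is the $j$th argument of a rigid atom $S\,\ov M$. Let $E$ be the disjunction of the literals $\neg(y=y')$ for all free individual variables $y,y'$ of $H$.

Consider a valuation that falsifies $E$, so that these variables all have one value $a$. Take an argument tuple for $X$ whose individual entries are all $a$. The value of $X$ at this tuple is a value of both slices $P$ and $P'$. Consequently,
\begin{equation}\label{eq:overlap}
\text{if $P$ denotes $\top$ then $P'$ does not denote $\bot$.}
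\end{equation}

Suppose first that $P'$ belongs to another atom $B$. Put $\Theta:=\Theta_{P'}\cup\{E\lor S\,\ov M\lor B\}$ and $K:=K_{S,j}$. A valuation that falsifies $E$ and maps $X$ to $\bot$ falsifies $B$. It must therefore satisfy $S\,\ov M$, which gives (N1). For (N2), let $S$ hold of the tuples whose $j$th entry is not $\top$, and use the intended interpretation for $B$. This is a model by \eqref{eq:overlap}.

Otherwise $P'$ is the $i$th argument of $S\,\ov M$ for some $i\neq j$. Put $\Theta:=\{E\lor S\,\ov M\}$ and
\[
K:=\lambda b.\,\exists\ov x.\;S\,\ov x[\bot/x_i,\ (\lambda\ov w.\,b)/x_j].
\]
The same valuation gives (N1). For (N2), let $S$ hold of all tuples except those with $i$th entry $\bot$ and $j$th entry $\top$. This is a model by \eqref{eq:overlap}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:dichotomy}(ii)]
Take $\Theta$ and $K$ from Lemma~\ref{lem:negation}, and put $\Theta^+:=\Theta\cup\{\neg K\,\top\}$. This set is $\As$-standard-satisfiable, and $K$ denotes negation in each of its standard models.

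Let $\psi$ be a sentence. We may assume that it shares no foreground symbols with $\Theta^+$. Let $\psi^K$ be the positive existential sentence obtained by replacing each subterm $\neg M$ by $K\,M$. By Remark~\ref{rem:logical}, $\Theta^+\cup\{\neg K\,\psi^K\}$ is a finite set of $\Hc$-clauses. It is $\As$-standard-satisfiable iff $\psi$ is.

For a sentence $\chi$ of 1st-order arithmetic, let $\psi$ say that some relations on a subset of the domain satisfy the 2nd-order Peano axioms and $\neg\chi$. Since $\As$ is infinite, $\psi$ is unsatisfiable iff $\chi$ is true. So unsatisfiability is not semi-decidable.

Next, for a symbol $Q:\iota\to o$, take the 2nd-order sentence ``$Q$ is finite'' and the sentences ``$Q$ has at least $n$ elements'' for all $n$. Translating all of them with the same $\Theta^+$ gives an unsatisfiable set whose finite subsets are satisfiable.

Finally, if $\Theta^+$ is not $\As$-monotone-satisfiable, it already separates the two semantics. Otherwise $K$ denotes a monotone function in a monotone model of $\Theta^+$. As $K\,\top$ is false there, so is $K\,\bot$. Then $\Theta^+\cup\{\neg K\,\bot\}$ is $\As$-monotone-satisfiable but not $\As$-standard-satisfiable.
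\end{proof}

\begin{remark}\label{rem:scope}
Without the restrictions on head classes, the criterion would not be correct. A clause $G\lor X\,b\lor b$ with $b:o$ is equivalent to the goal clause $G[\bot/b,\ (\lambda c.\,c\land X\,c)/X]$, although its head is not quasi-linear. This is why we close head classes under deleting atoms. If relations may be bound, the head $R\,(\lambda f.\,X\,(\lambda b.\,f\,(f\,(f\,b))))$ is equivalent to $R\,X$, because $f^3=f$ for every function $f$ on $\{0,1\}$.
\end{remark}

\section{Universal Quantification in Bodies}\label{sec:forall}

We now allow constants $\forall_\tau:(\tau\to o)\to o$ to occur anywhere in the atoms of bodies, and speak of \emph{head-linear $\forall$-clauses}. By Remark~\ref{rem:logical}, any negation-free formula can then serve as an atom of a body.

A \emph{$\forall$-frame} is a frame that contains the function $r\mapsto\min\{r(s)\mid s\in\den\Fr\tau\}$ for each $\tau$. We treat $\forall_\tau$ as a symbol denoting this function, so comprehension covers terms that contain it. The standard and the monotone frame are complete $\forall$-frames.

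Over a single structure, compactness is lost. Over LIA, the clause $\neg\forall_\iota\,Q$ contradicts the clauses $\neg(x=n)\lor Q\,x$ for $n\in\mathbb Z$, but no finite subset of them. We shall see that compactness holds over the class of all models of a 1st-order theory. We add one rule.

\medskip\noindent\textbf{Skolemisation}
\[
\frac{\neg\forall_\tau\,M\lor G}{\neg M\,(f_M\,\ov y)\lor G}
\]
Here $\ov y$ lists the $n$ free \emph{individual} variables of $M$, and $f_M:\iota^n\to\tau$ is a new symbol reserved for $M$.

\medskip
Let $\Sigma^*$ be $\Sigma$ together with the symbols $f_M$ for which $\tau=\iota$. Background atoms may now contain these symbols. Atoms that start with $\forall_\tau$ or with a relational $f_M$ are neither flexible nor background atoms. With these conventions and the new rule, $\Res(\Gamma)$ is defined as before. It is a set of 1st-order $\Sigma^*$-clauses.

\begin{theorem}\label{thm:forall}
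Let $\Gamma$ be a set of head-linear $\forall$-clauses, and let $\Fr$ be a $\forall$-frame expanding $\As$. If $\Gamma$ is $(\As,\Fr)$-satisfiable, then $\As$ has a $\Sigma^*$-expansion satisfying $\Res(\Gamma)$. If $\Fr$ is complete, the converse holds too.
\end{theorem}
\begin{proof}
Let $\Bs$ be a model of $\Gamma$ in $\Fr$. Apart from renaming, no rule instantiates or binds a free variable of a goal clause. So in a derivable clause the arguments of $f_M$ are always free variables. We may therefore interpret $f_M$ by an arbitrary function from tuples of individuals to $\den\Fr\tau$, whether or not it lies in $\Fr$, and evaluate $f_M\,\ov y$ like a variable.

Call a valuation \emph{full} if it maps every relational variable to $\top$. We interpret the symbols $f_M$ by recursion on the nesting of their subscripts. Given $\ov a$, let $\alpha$ be a full valuation with $\alpha(\ov y)=\ov a$. Let $f_M(\ov a)$ be some $s$ with $\den\Bs M(\alpha)(s)=0$ if there is one, and arbitrary otherwise.

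Every derivable clause is then true under every full valuation. For Skolemisation this follows from the choice of $f_M$. For the other rules the proof of Prop.~\ref{prop:sound} applies, because it evaluates the goal premises under the same valuation as the conclusion. Flexible atoms are true under full valuations, so all residues hold in the resulting $\Sigma^*$-expansion of $\As$.

Conversely, let $\Fr$ be complete, and let $\As^*\models\Res(\Gamma)$ be a $\Sigma^*$-expansion of $\As$. Repeat the construction of Sec.~\ref{sec:resolution}, allowing $\forall_\tau$ and the $f_M$ in ground terms, and evaluating ground individual terms and background atoms in $\As^*$. Lemmas~\ref{lem:max} and~\ref{lem:closure} are unchanged. In addition,
\begin{equation}\label{eq:omega}
\text{if $M\,N\in T$ for all ground $N:\tau$, then $\forall_\tau\,M\in T$.}
\end{equation}
Indeed, suppose that $\forall_\tau\,M\notin T$, and apply Lemma~\ref{lem:max}. Each $A_j$ has the form $\forall_\tau\,M_j$ with $M_j\theta=M$. After Skolemising each of them, $\theta$ maps the new atoms to atoms of the form $M\,N$. These cannot all be in $T$, because $T$ is conflict-free.

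We next show that the denotation of $\forall_\tau$ is related by $\lhd$ to $\forall_\tau$. Let $r\lhd M$, and suppose that $r$ is true everywhere. For every ground $N:\tau$ there is some $s\lhd N$, namely the value of $N$ if $\tau=\iota$, and $\bot$ otherwise. Hence $M\,N\in T$ for all such $N$, and \eqref{eq:omega} gives $\forall_\tau\,M\in T$.

Therefore Lemma~\ref{lem:fundamental} extends to $\Sigma'$-terms containing $\forall_\tau$. The clauses of $\Gamma$ contain no Skolem symbols, so the argument of Sec.~\ref{sec:concluding} shows that $\Bs$ is a model of $\Gamma$.
\end{proof}

In particular, satisfiability over $\As$ is the same in the standard frame, in the monotone frame, and in some $\forall$-frame. Moreover:

\begin{corollary}\label{cor:forall}
Let $\mathit{Th}$ be a set of 1st-order $\Sigma$-sentences. A set $\Gamma$ of head-linear $\forall$-clauses is $\As$-standard-satisfiable for some model $\As$ of $\mathit{Th}$ iff $\mathit{Th}\cup\Res(\Gamma)$ is satisfiable in 1st-order logic. This notion of satisfiability is compact. If $\mathit{Th}$ is recursively enumerable, unsatisfiability of finite $\Gamma$ is semi-decidable.
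\end{corollary}
\begin{proof}
The equivalence follows from Thm.~\ref{thm:forall}. The other claims follow from compactness and semi-decidability of 1st-order logic, because each residue is derived from finitely many clauses of $\Gamma$.
\end{proof}

\section{Related Work}\label{sec:related}

\paragraph{Higher-order Constrained Horn Clauses}
The closest work is \cite{OW19}. From it we take the logic, the notion of complete frame, two of the three rules, the instantiation of leftover relational variables by $\top$, and the derivation of semantic invariance from completeness. Pham et al.~\cite{PRO18} reduce HoCHC to 1st-order Horn clauses by defunctionalisation. Later work has identified decidable classes \cite{CORW21,JJR23} and studied a coinductive reading of the clauses \cite{J21}. All of these papers concern Horn clauses. We know of no earlier completeness theorem in standard semantics for disjunctive clauses that quantify universally over relations.

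\paragraph{Extensional Higher-order Logic Programming}
The requirement that relational arguments of a head be distinct variables goes back to Wadge's definitional programs \cite{W91}, and is also used by Charalambidis et al.~\cite{CHRW13}. Bezem \cite{B99} obtains extensional models of Horn programs from their ground instances. Our results show that the requirement remains sufficient when imposed on a whole disjunction, and determine how far it can be relaxed. The higher-order Horn clauses of Nadathur and Miller \cite{NM90} allow far more general arguments in heads, but are not interpreted in standard semantics.

\paragraph{Higher-order Theorem Proving}
Brown and Smolka \cite{BS10} prove completeness for standard models of EFO, a fragment of simple type theory. EFO has negation and $\lambda$-abstraction but quantifies only over individuals, whereas our clauses quantify over relations of all orders. Their proof uses a logical relation \cite{S85} between terms and possible values, a technique they trace to Takahashi and Prawitz. Our relation $\lhd$ is a one-sided variant. The additional ingredient here is Lemma~\ref{lem:replace}, which handles universally quantified relations in disjunctive heads.

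\paragraph{1st-order Clauses Modulo Theories}
Hyperresolution is due to Robinson \cite{R65}, and the maximality argument of Sec.~\ref{sec:maximal} follows the classical pattern. For 1st-order constrained clauses, Horn or not, B\"urckert \cite{B90} showed that a set is unsatisfiable iff, for each model of the theory, one can derive an empty clause whose constraint is solvable in that model. Condition (vi) of Thm.~\ref{thm:inv} is a higher-order counterpart. Hierarchic superposition \cite{BGW94} separates foreground and background reasoning in a similar way.

\paragraph{Extensions of Horn Clauses in Verification}
Non-Horn 1st-order predicate constraints are used in relational verification \cite{UTK21}. Tsukada \cite{T20} determines the degrees of undecidability of several extensions of Horn clauses and fixed-point logics over arithmetic.

\section{Conclusion and Future Directions}\label{sec:conclusion}

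Completeness for standard semantics does not depend on clauses being Horn. Among classes of plain heads it holds, after linearisation, exactly for the quasi-linear ones, and every other class is as hard as full relational higher-order logic.

\paragraph*{Future work}
We have not classified heads that bind relational variables or contain background symbols. Remark~\ref{rem:scope} shows that a criterion for the former must take identities between Boolean functions into account. For the latter, the answer should depend on the background theory. It would also be useful to refine hyperresolution by orderings and redundancy criteria, since its conclusions can be large.

\end{document}
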